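\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}

\title{Geometric RG Flow beyond the Derivative Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jackson, Pourhasan and Verlinde found that holographic RG moves an entangling surface by mean curvature flow, to leading order in a derivative expansion. We prove a version of this statement that needs no expansion. For a region of any shape, the slice of the entanglement wedge at any depth $z$ is trapped between the mean curvature flows of two regions whose boundaries are displaced by $\pm\delta$. The bound survives singularities and changes of topology. In AdS$_{d+2}$ an exact inequality gives $\delta\le z/\sqrt{d-1/2}$, and this power of $d$ is optimal. For a broad class of domain walls we bound $\delta$ by the local curvature scale, up to the square root of a logarithm. On the gapped walls in this class, mean curvature flow is asymptotically exact for large regions in every dimension $d\geq 2$.
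\end{abstract}

\section{Introduction}

Coarse graining erases the short distance features of a shape. In a holographic QFT one can watch this happen. The Ryu-Takayanagi (RT) surface $\Sigma$ of a region $A$ bounds a bulk wedge $\W$ \cite{RT}, and the slice $A(z)$ of the wedge at depth $z$ is the region as seen at RG scale $z$. Using the Hamilton-Jacobi form of the holographic RG \cite{dBVV}, Jackson, Pourhasan and Verlinde \cite{JPV} showed that the boundary of this slice starts to move by mean curvature flow, while the background metric moves by Ricci flow.

Their result is the first term of a derivative expansion. It applies while the entangling surface is smooth and its curvature is small in units of the RG scale. But a feature only disappears when the RG scale reaches its size, and by then the expansion has failed. Moreover, the exact radial equation is of second order. Its solution depends on distant parts of the region, and it jumps at RT phase transitions. It is therefore not clear that a local diffusion equation says anything about the wedge at finite depth.

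In this letter we show that it does. We consider vacuum geometries with spatial metric
\begin{equation}\label{metric}
ds^2=\frac{dz^2+dx^2}{u(z)^2},\qquad 0<z<\infty ,
\end{equation}
where the boundary has $d\ge2$ spatial dimensions, $u$ is smooth and $u(0)=0<u'(0)$. We assume that, for some constant $\Lambda\ge2$,
\begin{equation}\label{wall}
0\le \frac{u\,u''}{u'^2}\le\Lambda,\qquad\qquad \int^\infty \frac{u}{u'}\,dz=\infty .
\end{equation}
The lower bound is the null energy condition. The upper bound says that the scalar beta functions are bounded. The last condition says that the RG time
\begin{equation}\label{clock}
t(z)=\int_0^z dz_1\,u(z_1)^d\int_{z_1}^\infty \frac{dz_2}{u(z_2)^{d}}
\end{equation}
is unbounded. The class includes pure AdS, where $u=z/R$ and $t=z^2/2(d-1)$, and flows between two fixed points. It also includes gapped walls such as $u=\sinh(z/\ell)$ and $u=z\,e^{z^2/\ell^2}$, which have the infrared behavior of a linear dilaton and of improved holographic QCD \cite{GKN}.

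Let the shape of the region depend on $k$ coordinates, with $2\le k\le d$. Thus $A$ is a closed subset of $\R^k$ with nonempty boundary, and the other $d-k$ directions form a flat torus, which we suppress. A general region has $k=d$. Let $U(x,s)$ be the viscosity solution \cite{ES} of
\begin{equation}\label{levelset}
\partial_sU=\Delta U-\frac{\nabla^2U(\nabla U,\nabla U)}{|\nabla U|^2}
\end{equation}
whose initial value is the signed distance to $\partial A$, negative inside $A$. The level set $U=a$ is the mean curvature flow, continued through singularities, of the surface at distance $a$ from $\partial A$.

\begin{thm}
For every region $A$ and every minimal surface homologous to it,
\begin{equation}\label{main}
\bigl\{\,U(\cdot\,,t(z))<-\delta\,\bigr\}\;\subset\; A(z)\;\subset\;\bigl\{\,U(\cdot\,,t(z))\le\delta\,\bigr\},
\end{equation}
with the following values of $\delta$.

\noindent i) In pure AdS, with $k=d$, at every depth,
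\begin{equation}\label{dads}
\delta=\gamma_d\,z,\qquad \gamma_d^2=2-2\sqrt{1-1/d}\;\le\;\frac1{d-1/2}.
\end{equation}
ii) On any wall obeying \eqref{wall}, at every depth with $t(z)\le T$,
\begin{equation}\label{dwall}
\delta=30\,\Lambda^{7/2}\,\eps\,\sqrt{k\log(e+T/\eps^2)},\qquad \eps=\max\{\,t'(z):t(z)\le2T\,\}.
\end{equation}
Conversely, in i) the constant $\gamma_d$ cannot be replaced by $o(d^{-1/2})$, and in ii) no $\delta$ below $\frac13\max\{t'(z):t(z)\le T\}$ is possible.
\end{thm}

The length $\delta$ does not depend on the shape of $A$, and $A$ need not be smooth or convex. The error takes the form of a shift of the \emph{initial} surface, because both the RT surface and mean curvature flow can depend discontinuously on it. The theorem concerns the entangling surface only. We do not treat the Ricci flow of the metric.

Earlier work on general shapes is perturbative. Higher orders near the boundary follow from the expansion of Graham and Witten \cite{GW}. Katsinis, Mitsoulas and Pastras \cite{KMP} wrote the exact radial equation as a second order flow and solved it as a series in the depth. Curvature expansions in a gapped background appear in \cite{KNPS}. The deep interior has been treated analytically for symmetric regions, both on domain walls \cite{LM} and at large $d$ \cite{larged}. We know of no earlier estimate that compares the RT surface of an arbitrary region with mean curvature flow at finite depth.

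Our method is a two-point maximum principle \cite{twopoint}. Colding and Minicozzi \cite{CM} recently obtained differential inequalities for the distance between a minimal hypersurface and a mean curvature flow in the same Euclidean space. Here the two objects live in different spaces, and the time of one is a coordinate of the other. We therefore compare them at unequal times. The resulting inequality in AdS resembles Kuwada's comparison of heat flows at two different times \cite{Kuwada}.\footnote{Approximating mean curvature flow by weighted minimal surfaces in one more dimension is the idea of elliptic regularization \cite{ES,Ilmanen}. That parabolic theory is a high dimensional limit of elliptic theory is an idea of Perelman, developed by Davey \cite{Davey}.}

Below we first set up the two flows and the maximum principle. We then treat pure AdS and general walls, prove the converse statements, and list some consequences.

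\bigskip
\noindent{\bf When is Geometric RG Flow Accurate?}
\smallskip

Two lengths enter. By time $T$, mean curvature flow has erased every ball of radius less than $L_{\rm diff}=\sqrt{2(k-1)T}$. The second length is $\eps$, which is of the order of the local AdS radius, measured in boundary units and divided by $d$. For fixed $\Lambda$, eqn \eqref{dwall} says that
\begin{equation}
\frac{\delta}{L_{\rm diff}}\;\lesssim\;\sqrt{\frac{\log(e+N)}{N}},\qquad N=\frac{T}{\eps^2}.
\end{equation}
So $1/N$ is a small parameter that is independent of the curvature of the entangling surface. In pure AdS, $N=(d-1)/4$, and the flow becomes exact at large $d$. On the gapped walls above, $\eps$ stays bounded while $T$ grows. There the flow becomes exact in the infrared at fixed $d$.

\section{Bulk and Boundary Flows}

All distances, gradients and curvatures below refer to the flat metric $dz^2+dx^2$. The area in the metric \eqref{metric} is the flat area weighted by $u^{-d}$. A minimal hypersurface therefore has mean curvature vector
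\begin{equation}\label{minimal}
\vec H=-b\,\hat z^{\perp},\qquad b=d\,u'/u ,
\end{equation}
where $\hat z^\perp$ is the normal part of the unit vector in the $z$ direction.

By a minimal surface $\Sigma$ we mean a closed subset of $\{z>0\}$ that is either a smooth embedded solution of \eqref{minimal} or the support of a locally area minimizing boundary. We write $\partial\Sigma$ for its set of limit points on $z=0$. It is homologous to $A$ if it is the boundary of a closed bulk region $\W$ that contains all bulk points near each interior point of $A$, and none near each exterior point. Then $\partial\Sigma\subset\partial A$. RT surfaces are included, and so are the smooth competing extrema.

Displace a smooth entangling surface by $t(z)$ times its mean curvature vector. To first order in the curvature, \eqref{minimal} becomes
\begin{equation}\label{ode}
t''-b\,t'=-1 .
\end{equation}
The function \eqref{clock} is the solution that omits the growing mode $t'\propto u^d$. In AdS, with $z=Ra$, it reproduces the beta function $\beta_n=R^2a^2K_n/(d-1)$ of \cite{JPV}. The same equation governs the large radius expansion for balls in \cite{LM}.

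We need some bounds on $t$. Write $u^{-d}=(u/u')\,u^{-d-1}u'$ and integrate by parts in the inner integral of \eqref{clock}. This gives $bt'=d/(d-1+\varpi)$, where $\varpi\in[0,\Lambda]$ is the average of $uu''/u'^2$ over $(z,\infty)$ with weight $u^{-d}$. Hence
\begin{equation}\label{tbounds}
\frac1\Lambda\le b\,t'\le\frac d{d-1}\le2,\qquad |t''|\le\frac\Lambda d,\qquad t'^2\le2t .
\end{equation}
The last bound follows from $t''\le1$ and $t'(0)=0$. The first one, with \eqref{wall}, shows that $t\to\infty$ as $z\to\infty$.

Now suppose that a smooth function $\Phi$ has a local minimum on $\Sigma$ at a point $P$ where $\nabla\Phi\ne0$. Then $\Sigma$ is smooth near $P$. Indeed, for a minimizing boundary the tangent cone at $P$ lies in a half space, so it is a hyperplane and the regularity theorem applies \cite{Simon}. The gradient $\nabla\Phi$ is normal to $\Sigma$. Let ${\rm II}$ be the second fundamental form, and put $\sigma(v,v)=\nabla\Phi\cdot{\rm II}(v,v)$. The second derivative test and \eqref{minimal} give
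\begin{equation}\label{second}
\nabla^2\Phi(v,v)+\sigma(v,v)\ge0\quad\text{for }v\in T_P\Sigma,\qquad \tr\sigma=-b\,\Phi_z .
\end{equation}
In particular,
\begin{equation}\label{onepoint}
\tr_{T_P\Sigma}\nabla^2\Phi-b\,\Phi_z\ge0 .
\end{equation}

We will mostly take $\Phi=|x-y|^2+\psi(z)$, with $x,y\in\R^k$. Let $Q\subset\R^k$ be any $(k-1)$-plane orthogonal to $x-y$. Then $T_P\Sigma$ is the orthogonal sum of $Q$, the torus directions, and one more unit vector $\xi$. Since $\xi$ is orthogonal to $\nabla\Phi$,
\begin{equation}\label{cdef}
c\equiv\xi_z^2=\frac{4|x-y|^2}{4|x-y|^2+\psi_z^2},\qquad \nabla^2\Phi(\xi,\xi)=2(1-c)+c\,\psi_{zz}.
\end{equation}
It is convenient to define
\begin{equation}\label{omega}
\omega=b\,t'-c\,t''=1+(1-c)\,t''.
\end{equation}
This number lies between $1$ and $bt'$, so $1/\Lambda\le\omega\le2$.

As a first application, take $\psi=\kappa\,t(z)$. The function $\Phi$ is proper, so it attains its minimum on $\Sigma\cup\partial\Sigma$. At a minimum with $z>0$, \eqref{onepoint} would give $2(k-c)\ge\kappa\omega$. This is impossible if $\kappa>2k\Lambda$. In AdS with $k=d$ we have $\omega=(d-c)/(d-1)$, and it is impossible already for $\kappa>2(d-1)$. So for all $(x,z)\in\Sigma$ and all $y$,
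\begin{align}
|x-y|^2+2k\Lambda\,t(z)&\ge\dist(y,\partial\Sigma)^2, \label{crude}\\
|x-y|^2+z^2&\ge\dist(y,\partial\Sigma)^2\qquad\text{(AdS, $k=d$)}. \label{hemi}
\end{align}

On the boundary side we use standard facts about the level set flow $B_s$ of a closed set $B\subset\R^k$ \cite{ES,Giga}. Its space-time track is closed. It is compact over bounded time intervals if $B$ is compact. For any Lipschitz solution of \eqref{levelset}, each level set and each closed sublevel or superlevel set is the flow of its initial value. Comparison with shrinking spheres gives
\begin{equation}\label{spheres}
\dist(x,B_{s'})^2\le|x-y|^2+2(k-1)(s-s')\qquad\text{for }y\in B_s,\ \ s'<s .
\end{equation}
Taking $x=y$, every point of the track with $s>0$ is a limit of earlier points of the track.

Finally, the indicator function of the track is a viscosity subsolution of \eqref{levelset}. This means the following. Suppose a smooth function $\varphi(y,s)$, restricted to the part of the track with $s\le s_0$, has a local minimum at $(y_0,s_0)$, with $s_0>0$. Then at that point
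\begin{equation}\label{visc}
\varphi_s\le\tr_Q\nabla^2\varphi\quad\text{for some $(k-1)$-plane $Q$ orthogonal to }\nabla\varphi .
\end{equation}

\section{Two-Point Maximum Principle}

Fix a minimal surface $\Sigma$ and a compact set $B\subset\R^k$, and let $D=\dist(B,\partial\Sigma)$. We will prove the approximate avoidance principle
\begin{equation}\label{avoid}
|x-y|^2\ge D^2-\delta^2\qquad\text{for }(x,z)\in\Sigma,\ \ y\in B_{t(z)} .
\end{equation}
We first check that this is enough.

\begin{lem}\label{lem1}
If \eqref{avoid} holds for all compact $B$ and all depths up to $z$, then \eqref{main} holds at depth $z$.
\end{lem}

\begin{proof}
Let $B\subset A$ be compact, with $\dist(B,\partial A)>\delta$. By \eqref{avoid}, the lifted track $\{(y,z'):y\in B_{t(z')},\ z'\le z\}$ is a compact set disjoint from $\Sigma\cup\partial\Sigma$. For small $z'>0$ it lies in $\W$. If it ever left $\W$, it would have a shallowest point outside $\W$. That point is a limit of shallower points of the track, which lie in the closed set $\W$. This is a contradiction, so $B_{t(z)}\subset A(z)$. In the same way, the lifted track of a compact set outside $A$, at distance more than $\delta$, stays outside $\W$.

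Now let $U(y,t(z))<a<-\delta$. The solutions of \eqref{levelset} with initial data $\max(U(x,0),|x|-r)$ converge locally uniformly to $U$ as $r\to\infty$, by stability and uniqueness \cite{Giga}. For large $r$, the point $y$ thus lies in the flow of the compact set $B$ on which these data are at most $a$. Hence $y\in A(z)$. The same argument for $-U$ gives the other inclusion.
\end{proof}

Fix $T>0$. A \emph{pair} consists of a point $(x,z)\in\Sigma\cup\partial\Sigma$ and a point $y\in B_s$ with $0\le s\le T$. We do not require $s=t(z)$. On pairs we consider
\begin{equation}
\Psi=|x-y|^2+\psi(z,s),
\end{equation}
where $\psi\ge0$ is continuous and tends to infinity with $z$, uniformly in $s$. A \emph{contact} is a pair with $z,s>0$ that minimizes $\Psi$ among all pairs with the same or an earlier value of $s$.

\begin{lem}\label{lem2}
Suppose that $\Psi\ge\Theta$ on all pairs with $z=0$ or $s=0$, and that $\Psi\le\Theta_0<\Theta$ at every contact. Then $\Psi\ge\Theta$ on all pairs.
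\end{lem}

\begin{proof}
Otherwise choose $\theta\in(\Theta_0,\Theta)$ such that $\Psi\le\theta$ somewhere. The pairs with $\Psi\le\theta$ form a compact set, so there is an earliest one, and it has $z,s>0$. Every pair at that time is a limit of earlier pairs, and hence has $\Psi\ge\theta$. We have found a contact with $\Psi=\theta>\Theta_0$.
\end{proof}

The next lemma is the main tool. Its free parameter $\lambda$ lets the boundary clock run at a different rate from the bulk clock.

\begin{lem}\label{lem3}
Suppose that $\psi$ is smooth near a contact at which $x\neq y$ or $\psi_z\neq0$. Then, with $c$ as in \eqref{cdef}, for every $\lambda>0$,
\begin{equation}\label{contact}
0\;\le\;2(1-c)+c\,\psi_{zz}-b\,\psi_z+2(k-1)(1-\lambda)^2-\lambda^2\psi_s .
\end{equation}
The same holds for any smooth function that touches $\psi$ from above at the contact, on the side of earlier times.
\end{lem}

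\begin{proof}
Call the contact $(P_0;y_0,s_0)$, with $P_0=(x_0,z_0)$. The function $\Phi=\Psi(\,\cdot\,;y_0,s_0)$ has a minimum on $\Sigma$ at $P_0$, with nonzero gradient. So $\Sigma$ is smooth there and \eqref{second} applies. Let $\Pi$ be the orthogonal projection onto $T_{P_0}\Sigma$. Using the exponential map of $\Sigma$, define
\[
P(y)=\exp_{P_0}\bigl(\lambda^{-1}\Pi(y-y_0)\bigr),\qquad \varphi(y,s)=\Psi(P(y);y,s).
\]
On the track with $s\le s_0$, the function $\varphi$ has a local minimum at $(y_0,s_0)$. Since $\nabla\Phi$ is normal to $\Sigma$, we have $\nabla\varphi=2(y_0-x_0)$ and $\varphi_s=\psi_s$ there. The plane $Q$ in \eqref{visc} is thus orthogonal to $x_0-y_0$, and so is tangent to $\Sigma$.

Move $y$ along a unit vector $v\in Q$. Then $P$ has velocity $v/\lambda$, with no $z$ component, and acceleration ${\rm II}(v,v)/\lambda^2$. Hence
\[
\nabla^2\varphi(v,v)=2(\lambda^{-1}-1)^2+\lambda^{-2}\sigma(v,v),
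\]
and \eqref{visc} becomes $\lambda^2\psi_s\le2(k-1)(1-\lambda)^2+\tr_Q\sigma$. By \eqref{second}, $\sigma\ge0$ in the torus directions and $\sigma(\xi,\xi)\ge-\nabla^2\Phi(\xi,\xi)$. Therefore $\tr_Q\sigma\le-b\psi_z+\nabla^2\Phi(\xi,\xi)$, and \eqref{cdef} gives \eqref{contact}. Replacing $\psi$ by a function that touches it from above preserves the local minimum, which is all we used.
\end{proof}

\section{An Exact Inequality in Pure AdS}

We start with pure AdS, where the penalty $\psi$ can be chosen so that all terms in \eqref{contact} cancel. Take $k=d$ and write $n=d-1$. We claim that for all $(x,z)\in\Sigma$, all $s\geq0$ and all $y\in B_s$,
\begin{equation}\label{exact}
\boxed{\;|x-y|^2+(z-z_s)^2+\frac{z_s^2}{d-1}\;\ge\;D^2,\qquad z_s=(d-1)\sqrt{2s/d}\;.}
\end{equation}
In words, lift the boundary flow to depth $z_s$. Its squared flat distance to any minimal surface then drops by at most $z_s^2/(d-1)$.

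It suffices to prove this at $s=T$, and we may assume $z_T^2/n<D^2$. Choose $\eta>0$ so small that $\Theta_0=z_T^2/n+\eta T<D^2$, and let
\begin{equation}
\psi=(z-z_s)^2+\frac{z_s^2}{n}+\eta s=z^2-2zz_s+(2n+\eta)s .
\end{equation}
We have $\Psi\ge D^2$ at $s=0$ by \eqref{hemi}, and at $z=0$ by \eqref{spheres}.

Consider a contact, and put $r=nz/(d\,z_s)$. Since $b=d/z$,
\[
\psi_{zz}=2,\qquad -b\,\psi_z=-2d+\frac{2n}{r},\qquad \psi_s=2n(1-r)+\eta .
\]
With $\lambda=1/r$, the right side of \eqref{contact} equals
\[
2-2d+\frac{2n}r+2n\Bigl(1-\frac1r\Bigr)^2-\frac{2n(1-r)+\eta}{r^2}\;=\;-\frac{\eta}{r^2}\;<\;0 .
\]
By Lemma \ref{lem3}, every contact must therefore have $x=y$ and $z=z_s$, and hence $\Psi\le\Theta_0$. Lemma \ref{lem2} gives $\Psi\ge D^2$ everywhere. Letting $\eta\to0$ proves \eqref{exact}.

At $s=t(z)=z^2/2n$ we have $z_s=z\sqrt{1-1/d}$, and \eqref{exact} reduces to $|x-y|^2\ge D^2-\gamma_d^2z^2$. Lemma \ref{lem1} now gives part i) of the theorem. The shift $\gamma_dz$ is a proper length $\gamma_dR$ along the slice, which is below the AdS radius for every $d\geq2$.

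\section{General RG Flows}

A quadratic penalty gives $\delta$ of order $\sqrt T$, which is too weak when $k$ is small. The loss comes from the term $2(1-c)$ in \eqref{contact}. This term is large only where $\Sigma$ is nearly horizontal, that is, where the slices move fast. We will arrange that at such contacts the penalty is steep in the lag $t(z)-s$. A suitable choice of $\lambda$ then outweighs the loss.

Fix $T$, and let $\eps$ be as in \eqref{dwall}. By \eqref{tbounds}, $\eps^2\le4T$. Introduce the notation
\begin{equation}
\alpha=12\Lambda^3,\quad w_0=\alpha k,\quad G=\alpha^2k,\quad \mu=G\eps^2,\quad \bar s=s+\eps^2,\quad L=\log(e+T/\eps^2).
\end{equation}
Let $g(m)=-2\mu\log\cos(m/\sqrt2\eps)$ for $|m|<\pi\eps/\sqrt2$, and $g=+\infty$ otherwise. This convex function satisfies
\begin{equation}\label{gprops}
g''=G+\frac{g'^2}{2\mu},\qquad g'^2=2\mu G\,(e^{g/\mu}-1),\qquad |g'|\ge G|m|,\qquad g\ge\tfrac12Gm^2 .
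\end{equation}
We cut off its slope by defining
\begin{equation}\label{Fdef}
F(\tau,s)=\min_{\tau_0}\Bigl[\,g\bigl(\tau_0/\sqrt{\bar s}\,\bigr)+w_0|\tau-\tau_0|\,\Bigr],
\end{equation}
and take
\begin{equation}
\psi(z,s)=F\bigl(t(z)-s,\,s\bigr)+4\Lambda\mu\log(\bar s/\eps^2).
\end{equation}

The last inequality in \eqref{gprops} gives $F\ge w_0|\tau|-k\bar s/2$. So $\psi\ge2k\Lambda\,t-k\eps^2/2$ at $s=0$, and $\psi\ge2ks-k\eps^2/2$ at $z=0$. By \eqref{crude} and \eqref{spheres},
\begin{equation}\label{bdry}
\Psi\ge D^2-k\eps^2/2\qquad\text{if $z=0$ or $s=0$}.
\end{equation}
We now show that every contact has
\begin{equation}\label{claim}
\Psi\le5\Lambda\mu L .
\end{equation}

At a contact, let $\tau=t(z)-s$, let $\tau_0$ be the minimizer in \eqref{Fdef}, and put $w=g'(\tau_0/\sqrt{\bar s})/\sqrt{\bar s}$. Then $|w|\le w_0$, and $w=w_0\,{\rm sgn}(\tau-\tau_0)$ if $\tau\ne\tau_0$. By \eqref{gprops}, $|\tau_0|\le\bar s|w|/G$. If $x=y$ and $w=0$, then $F=0$ and \eqref{claim} holds. Assume from now on that this is not the case.

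We replace $F$ by a smooth function $\tilde F$ that touches it from above. There are two cases.
\begin{itemize}
\item If $\tau=\tau_0$, take $\tilde F=g(\tau/\sqrt{\bar s})$. Then $\tilde F_{\tau\tau}=G/\bar s+w^2/2\mu$. In this case $t(z)\le s+\bar s/\alpha\le2T$, so that $t'\le\eps$.
\item If $\tau\ne\tau_0$, take the bracket in \eqref{Fdef} with $\tau_0$ held fixed. Then $\tilde F_{\tau\tau}=0$.
\end{itemize}
In both cases
\[
\tilde F_\tau=w,\qquad t'^2\tilde F_{\tau\tau}\le\frac\mu{\bar s}+\frac{w^2}{2G},\qquad -\tilde F_s=\frac{w\,\tau_0}{2\bar s}\le\frac{w^2}{2G}.
\]
Since $\psi_z=wt'$ and $t'>0$, Lemma \ref{lem3} applies. With $\omega$ as in \eqref{omega}, it gives
\begin{equation}\label{master}
0\le2(1-c)+2k(1-\lambda)^2+(\lambda^2-\omega)\,w+(1+\lambda^2)\frac{w^2}{2G}+(1-4\Lambda\lambda^2)\frac{\mu}{\bar s}.
\end{equation}

Choose
\[
\lambda^2=\omega\Bigl(1-\frac{w}{2w_0}\Bigr),\qquad\text{so that}\qquad \frac1{2\Lambda}\le\lambda^2\le3 .
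\]
The last term of \eqref{master} is then strictly negative. For the other terms we use $|1-\lambda|\le|1-\lambda^2|$ and $|1-\omega|\le(1-c)\Lambda/d$. This gives
\begin{align*}
2k(1-\lambda)^2&\le4k(1-\omega)^2+\frac{k\,\omega^2w^2}{w_0^2}\le2\Lambda^2(1-c)+\frac4\alpha\,\frac{w^2}{w_0},\\
(\lambda^2-\omega)\,w&=-\frac{\omega\,w^2}{2w_0}\le-\frac1{2\Lambda}\,\frac{w^2}{w_0},\\
(1+\lambda^2)\frac{w^2}{2G}&\le\frac2\alpha\,\frac{w^2}{w_0}.
\end{align*}
Since $\Lambda\ge2$, we have $2+2\Lambda^2\le3\Lambda^2$ and $6/\alpha\le1/(4\Lambda)$. So \eqref{master} implies $w^2/(4\Lambda w_0)<3\Lambda^2(1-c)$, that is,
\begin{equation}\label{key}
w^2<G\,(1-c).
\end{equation}

This inequality bounds both parts of $\Psi$. Since $G\le w_0^2$, it gives $|w|<w_0$. Thus $\tau=\tau_0$ and $t'\le\eps$. If $x\ne y$, then \eqref{cdef} gives $1-c\le w^2\eps^2/4|x-y|^2$, and \eqref{key} forces
\[
|x-y|^2<\mu/4 .
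\]
Next, \eqref{key} gives $g'^2=\bar s\,w^2<G\bar s$. By \eqref{gprops},
\[
F<\mu\log(1+\bar s/2\mu)\le\mu L .
\]
The remaining term of $\psi$ is at most $4\Lambda\mu L$. Adding the three bounds proves \eqref{claim}.

The length $\delta$ in \eqref{dwall} satisfies $\delta^2\ge6\Lambda\mu L\ge5\Lambda\mu L+k\eps^2/2$. If $D\le\delta$, then \eqref{avoid} is trivial. If $D>\delta$, then \eqref{bdry}, \eqref{claim} and Lemma \ref{lem2} give $\Psi\ge D^2-k\eps^2/2$ on all pairs. At $s=t(z)$ we have $F=0$, so
\[
|x-y|^2\ge D^2-k\eps^2/2-4\Lambda\mu L\ge D^2-\delta^2 .
\]
Lemma \ref{lem1} now gives part ii) of the theorem.

\section{Optimality}

Consider first a strip $|x_1|\le a$. Here $U=|x_1|-a$ does not evolve at all. The connected minimal surface with turning point $z_1$ has
\begin{equation}\label{strip}
a=\int_0^{z_1}\frac{dz}{\sqrt{(u(z_1)/u(z))^{2d}-1}}\;\ge\;\int_0^{z_1}\frac{u(z)^d\,u'(z)}{u(z_1)^d\,u'(z_1)}\,dz\;=\;\frac{d}{(d+1)\,b(z_1)}\;\ge\;\frac{t'(z_1)}3 ,
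\end{equation}
where we used $u''\ge0$ and \eqref{tbounds}. At depths $z\ge z_1$ the slice has empty interior, so \eqref{main} requires $\delta\ge a$. This proves the converse to part ii).

In AdS the first integral gives $a/z_1=\sqrt\pi\,\Gamma(\frac{d+1}{2d})/\Gamma(\frac1{2d})$. Comparing with \eqref{dads}, the best possible constant lies between $0.59$ and $0.77$ for $d=2$, and between $0.43$ and $0.61$ for $d=3$. For fixed $k$ and large $d$, the strip gives $\delta\gtrsim z/d$, while \eqref{dwall} gives $\delta\lesssim z\sqrt{\log d}/d$.

The converse to part i) needs a shape that depends on all coordinates. Write $x=(x',x_d)$ with $x'\in\R^n$, and let $\nu=n^{-1/2}$, with $n\geq4$. Fix a smooth even bump function $\chi\not\equiv0$, supported in $[-1,1]$ and nonincreasing on $[0,1]$, with $0\le\chi\le1$ and $|\chi'|\le1$. Take
\begin{equation}
A=\{x_d\le\eta f(x')\},\qquad f(x')=\nu\,\chi\Bigl(\frac{|x'|-1}{\nu}\Bigr),
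\end{equation}
where $\eta<1$ is a small constant independent of $d$. An RT surface for $A$ exists \cite{Anderson}. We have $|\nabla f|\le1$ and $\|\nabla^2f\|\le C/\nu$ in operator norm, with $C$ depending only on $\chi$.

Let $X\in\R^n$ and $Y\in\R^{d+1}$ be independent standard Gaussian vectors, and define
\begin{equation}
V(x',z)=\mathbb E\,f\bigl(x'+zX/|Y|\bigr),\qquad \tilde V(x',s)=\mathbb E\,f\bigl(x'+\sqrt{2s}\,X\bigr).
\end{equation}
The function $\tilde V$ solves the heat equation. The vector $zX/|Y|$ has density proportional to $z^{d+1}(z^2+|x'|^2)^{-d}$, which is the Poisson kernel \cite{CS} of the linearized RT equation. Thus $\Delta V=(d/z)V_z$, with $\Delta$ acting on $(x',z)$. The vector $X/|Y|$ has mean zero and unit mean square length. So $V$, as a function of $(x',z)$, obeys the same gradient and Hessian bounds as $f$. So does $\tilde V$, as a function of $x'$.

We claim that, if $16C\eta^2\le1$, the wedge lies below the graph
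\begin{equation}\label{barrier}
x_d=\phi(x',z)\equiv\eta V+\kappa z^2,\qquad \kappa=2C\eta^3\nu .
\end{equation}
Applying \eqref{hemi} with $y=(x',r)$ and $r\to\infty$ shows that $x_d\le\eta\nu$ on $\Sigma$. Applying it with $r=|x'|/3$ shows that $x_d\le3z^2/|x'|$ on $\Sigma$ when $|x'|\ge3$. So if $x_d-\phi$ were positive somewhere on $\Sigma$, it would attain a positive maximum at a point with $0<\kappa z^2\le\eta\nu$. There $|\nabla\phi|^2\le2\eta^2+8\kappa\eta\nu\le3\eta^2$. Applying \eqref{onepoint} to $\Phi=\phi-x_d$ would give
\[
0\le\Delta\phi-\frac dz\,\phi_z-\frac{\nabla^2\phi(\nabla\phi,\nabla\phi)}{1+|\nabla\phi|^2}\le-2n\kappa+\frac{3C\eta^3}{\nu}=-\frac{C\eta^3}{\nu},
\]
a contradiction. The region above the graph is therefore disjoint from $\Sigma$. It is connected and reaches the exterior of $A$, so it lies outside $\W$.

On the boundary, the derivative bounds show that $\tilde\phi=\eta\tilde V-C\eta^3s/\nu$ is a subsolution of mean curvature flow for graphs. Initially $U\le(x_d-\eta f)/\sqrt2$ below the graph of $\eta f$. By the comparison principle, $U\le(x_d-\tilde\phi)/\sqrt2$ wherever $x_d\le\tilde\phi$. In particular, $U<-\delta$ at $x_d=\tilde\phi-2\delta$.

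We compare the two flows at $x'=0$ and $z=1$, where $t=\nu^2/2$. Let $Z$ be a standard normal variable. By the central limit theorem, as $d\to\infty$,
\[
\frac{\sqrt{2t}\,|X|-1}{\nu}\;\to\;\frac{Z}{\sqrt2},\qquad\qquad \frac{|X|/|Y|-1}{\nu}\;\to\;Z
\]
in distribution. The two variances differ, and $\chi_0=\mathbb E\chi(Z/\sqrt2)-\mathbb E\chi(Z)$ is positive. Hence
\[
\tilde\phi(0,t)-\phi(0,1)=\nu\bigl(\eta\chi_0-\tfrac52C\eta^3+o(1)\bigr)\ge\tfrac12\eta\chi_0\nu
\]
for a small fixed $\eta$ and all large $d$. The first inclusion in \eqref{main} thus fails whenever $\delta<\eta\chi_0/(4\sqrt{d-1})$. This completes the proof of the theorem.

A different choice of RG time would not help. For the unit ball, $U=\sqrt{|x|^2+2ns}-1$ and $A(1)$ is a point. If \eqref{main} held at $z=1$ with a time $\tilde t$ and with $\delta=o(\nu)$, this example would force $\sqrt{2n\tilde t}=1+o(\nu)$. The limits above would then be unchanged.

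\section{Discussion}

We have shown that the holographic RG flow of an arbitrary region stays within a fixed resolution of mean curvature flow, at every depth and on every branch of the RT problem. We end with some consequences and open questions.

\bigskip
\noindent{\it Infrared Limit and Topology Change}
\smallskip

Take a wall with $t'$ bounded by a constant times $\ell$, such as the two gapped examples in the introduction. Dilate a region by a large factor $\varrho$, and rescale the slices at RG time $\varrho^2s$ back to the original size. The rescaled slices obey \eqref{main} at time $s$ with $\delta=O(\sqrt{\log\varrho}/\varrho)$. They eventually contain any compact subset of $\{U<0\}$, and avoid any compact subset of $\{U>0\}$. So when the zero level of $U$ has no interior, the wedge converges to the space-time region swept out by mean curvature flow, including its neck pinches. This holds in the physical dimensions $d=2$ and $3$. In pure AdS the same limit is reached at large $d$.

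\bigskip
\noindent{\it Depth and Mutual Information}
\smallskip

Let $k=2$, and let $A$ be bounded by a smooth simple closed curve. For small $|a|$, the parallel region at distance $a$ has area $|A|+a|\partial A|+\pi a^2$. Under curve shortening it vanishes at a time equal to this area divided by $2\pi$ \cite{GHG}. Evaluate $\delta$ at $T=|A|/\pi$. Suppose that it is less than the width of a tubular neighborhood of the curve, and that $\delta|\partial A|+\pi\delta^2<|A|$. No piece of $\Sigma$ can lie beyond an empty slice, since \eqref{crude} excludes minimal surfaces with $\partial\Sigma=\emptyset$. So \eqref{main} bounds the maximal depth $z_*$ of the wedge by
\begin{equation}
\bigl|\,2\pi\,t(z_*)-|A|\,\bigr|\le\delta\,|\partial A|+\pi\delta^2 .
\end{equation}
To leading order the depth depends only on the area, whatever the shape. For $u=\sinh(z/\ell)$ and $d=2$, large regions have $z_*\simeq|A|/\pi\ell$. In pure AdS at large $d$, $z_*^2\simeq(d-1)|A|/\pi$.

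Next, let $A_1$ and $A_2$ be compact regions in a ball of radius $\varrho$, at distance $2a>2\delta$ from each other, with $\delta$ evaluated at $T=2\varrho^2$. The set at distance $a$ from $A_1$ lies in a ball of radius $2\varrho$, so its flow ends by time $T$. By the proof of Lemma \ref{lem1}, its lifted track lies outside the wedge of $A_1\cup A_2$. This track is a level set of the solution of \eqref{levelset} for $A_1$, so it separates $A_1$ from $A_2$ in the bulk. The classical mutual information therefore vanishes. On the gapped walls, a separation of order $\ell\sqrt{\log(\varrho/\ell)}$ suffices, however the two regions are interlocked.

\bigskip
\noindent{\it Elliptic Regularization}
\smallskip

For constant $b=1/\eps$ and $t=\eps z$, eqn \eqref{minimal} describes the translating solitons of Ilmanen's elliptic regularization \cite{Ilmanen}. The proof of part ii) uses only \eqref{ode}, the first two bounds in \eqref{tbounds}, and $t'\le\eps$, so it applies unchanged. It gives an error of order $\eps\sqrt{\log(1/\eps)}$ for arbitrary initial sets, past all singularities. The published rates known to us for this type of regularization are $\eps^{p}$ with $p<1/2$, for mean convex domains or for the parabolic version \cite{rates}.

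\bigskip
\noindent{\it Open Ends}
\smallskip

We did not optimize the constant in \eqref{dwall}. We do not know whether its logarithm is needed, or whether the factor $\sqrt k$ is optimal for $1\ll k\ll d$. Black branes, and walls that end at finite $z$, are not covered. For a smooth surface at small depth, the derivative expansion remains more precise than \eqref{main}. Finally, our proof rests on a comparison principle for hypersurfaces. Ricci flow has no such principle, so the metric half of \cite{JPV} calls for different methods.

\begin{thebibliography}{99}
\bibitem{RT} S.~Ryu and T.~Takayanagi, Phys.\ Rev.\ Lett.\ {\bf 96} (2006) 181602.
\bibitem{dBVV} J.~de Boer, E.~Verlinde and H.~Verlinde, JHEP {\bf 0008} (2000) 003.
\bibitem{JPV} S.~Jackson, R.~Pourhasan and H.~Verlinde, {\it Geometric RG flow}, arXiv:1312.6914.
\bibitem{GKN} U.~G\"ursoy, E.~Kiritsis and F.~Nitti, JHEP {\bf 0802} (2008) 019.
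\bibitem{ES} L.~C.~Evans and J.~Spruck, J.\ Diff.\ Geom.\ {\bf 33} (1991) 635; Y.-G.~Chen, Y.~Giga and S.~Goto, J.\ Diff.\ Geom.\ {\bf 33} (1991) 749.
\bibitem{GW} C.~R.~Graham and E.~Witten, Nucl.\ Phys.\ B {\bf 546} (1999) 52.
\bibitem{KMP} D.~Katsinis, I.~Mitsoulas and G.~Pastras, {\it Geometric flow description of minimal surfaces}, arXiv:1910.06680.
\bibitem{KNPS} I.~R.~Klebanov, T.~Nishioka, S.~S.~Pufu and B.~R.~Safdi, {\it On shape dependence and RG flow of entanglement entropy}, arXiv:1204.4160.
\bibitem{LM} H.~Liu and M.~Mezei, {\it Probing renormalization group flows using entanglement entropy}, arXiv:1309.6935.
\bibitem{larged} S.~Colin-Ellerin, V.~E.~Hubeny, B.~E.~Niehoff and J.~Sorce, {\it Large-$d$ phase transitions in holographic mutual information}, arXiv:1911.06339; D.~Giataganas, N.~Pappas and N.~Toumbas, {\it Holographic observables at large $d$}, arXiv:2110.14606.
\bibitem{twopoint} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, Bull.\ Amer.\ Math.\ Soc.\ {\bf 27} (1992) 1; B.~Andrews, Geom.\ Topol.\ {\bf 16} (2012) 1413.
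\bibitem{CM} T.~H.~Colding and W.~P.~Minicozzi II, {\it Distance between minimal surfaces and flows}, arXiv:2605.10589.
\bibitem{Kuwada} K.~Kuwada, {\it Space-time Wasserstein controls and Bakry-Ledoux type gradient estimates}, Calc.\ Var.\ PDE {\bf 54} (2015) 127.
\bibitem{Ilmanen} T.~Ilmanen, {\it Elliptic regularization and partial regularity for motion by mean curvature}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 108} (1994), no.~520.
\bibitem{Davey} B.~Davey, {\it Parabolic theory as a high-dimensional limit of elliptic theory}, arXiv:1411.1333; G.~Perelman, math/0211159.
\bibitem{Simon} L.~Simon, {\it Lectures on Geometric Measure Theory}, Australian National University (1983).
\bibitem{Giga} Y.~Giga, {\it Surface Evolution Equations: A Level Set Approach}, Birkh\"auser (2006); G.~Barles, H.~M.~Soner and P.~E.~Souganidis, SIAM J.\ Control Optim.\ {\bf 31} (1993) 439.
\bibitem{Anderson} M.~T.~Anderson, Invent.\ Math.\ {\bf 69} (1982) 477.
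\bibitem{CS} L.~Caffarelli and L.~Silvestre, Comm.\ PDE {\bf 32} (2007) 1245.
\bibitem{GHG} M.~Gage and R.~S.~Hamilton, J.\ Diff.\ Geom.\ {\bf 23} (1986) 69; M.~Grayson, J.\ Diff.\ Geom.\ {\bf 26} (1987) 285.
\bibitem{rates} K.~Deckelnick, Interfaces Free Bound.\ {\bf 2} (2000) 117; H.~Mitake, Proc.\ Amer.\ Math.\ Soc.\ {\bf 139} (2011) 3691; A.~Kr\"oner, E.~Kr\"oner and H.~Kr\"oner, arXiv:1503.07382.
\end{thebibliography}

\end{document}
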